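\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]

\newcommand{\FVST}{\textsc{$k$-FVST}\xspace}
\newcommand{\own}{\mathrm{own}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Kernels for Feedback Vertex Set in Tournaments\\ with $O(k(\log\log k)^2)$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A feedback vertex set of a tournament is a set of vertices that meets every directed cycle. The {\sc $k$-Feedback Vertex Set in Tournaments} (\FVST) problem asks whether there is such a set of size at most $k$. It has been open since 2009 whether \FVST has a kernel with $O(k)$ vertices, and the best published bound is $k\cdot 2^{O(\sqrt{\log k})}$. We give a randomized kernel, with one-sided error, that outputs a tournament on $O(k(\log\log k)^2)$ vertices. We also show that a linear bound can be attained, deterministically, if the output may be a set system: \FVST compresses in polynomial time to {\sc $5$-Hitting Set} on $O(k)$ elements. Both results use the fact that, for every $j$, one can find $O(jk)$ vertices containing all but $k/2^j$ vertices of every minimum solution. The kernel then folds the rest of the tournament onto itself, so that a few vertices stand in for many.
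\end{abstract}

\section{Introduction}

A \emph{tournament} is an orientation of a complete graph. A \emph{feedback vertex set} of a tournament $T=(V,A)$ is a set $S\subseteq V$ such that $T-S$ is acyclic. We study the preprocessing of the following problem.

\begin{quote}
{\sc $k$-Feedback Vertex Set in Tournaments} (\FVST): Given a tournament $T$ and an integer $k$, decide whether $T$ has a feedback vertex set with at most $k$ vertices.
\end{quote}

If $T$ records the outcomes of pairwise comparisons, the problem asks how many candidates must be discarded before the others can be ranked consistently. It is NP-complete~\cite{Spe89}, has a polynomial time randomized $2$-approximation~\cite{LMMPPS20}, and can be solved in time $1.619^k n^{O(1)}$~\cite{KL16}. A tournament is acyclic exactly when it has no directed triangle. Hence \FVST is a special case of {\sc $3$-Hitting Set}, where {\sc $d$-Hitting Set} asks for at most $k$ elements meeting every member of a family of sets of size at most $d$.

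A \emph{kernel} is a polynomial time algorithm that replaces an instance by an equivalent instance of the same problem, of size bounded by a function of $k$. If the output belongs to another problem, one speaks of a \emph{compression}. Bessy et al.~\cite{BFGPPST11} found a kernel with $O(k)$ vertices for the arc version of our problem, and asked whether the quadratic bound known for \FVST (see~\cite{Abu10}) could be made linear, or at least subquadratic. Fomin et al.~\cite{FLLSTZ19} obtained $O(k^{3/2})$ vertices. Bessy, Bougeret, Thilikos and Wiederrecht~\cite{BBTW23} then obtained $k\cdot 2^{O(\sqrt{\log k})}$ vertices using rainbow matchings. A linear bound is known if one accepts a loss of a factor $1+\epsilon$ in the solution size~\cite{FLLSTZ23}. Recently, Sheng and Xiao~\cite{SX26} gave a randomized kernel for {\sc $d$-Hitting Set} with $O(k\log^3k)$ elements. It can be applied to \FVST, but it returns a set system and not a tournament. Kundu et al.~\cite{KPSXZ26} reduce {\sc $d$-Hitting Set} to instances with $O(k)$ elements, at the price of branching into $2^{\delta k}$ of them, for any fixed $\delta>0$.

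Our main result is a randomized kernel for \FVST with $O(k(\log\log k)^2)$ vertices (Theorem~\ref{thm:kernel}). It always maps a {\sc No}-instance to a {\sc No}-instance, and it maps a {\sc Yes}-instance to a {\sc Yes}-instance with probability at least $3/4$. As in~\cite{SX26}, the parameter may grow, but it stays below the number of output vertices. Our second result is a deterministic compression of \FVST to {\sc $5$-Hitting Set} on $O(k)$ elements (Theorem~\ref{thm:linear}). Thus the linear bound asked for in~\cite{BFGPPST11} holds for compressions, and holds for randomized kernels up to a factor $(\log\log k)^2$. We do not obtain a kernel with $O(k)$ vertices, and that question remains open.

The common ingredient is an exchange argument. By setting aside $O(k)$ vertices, we halve the number of vertices that a minimum solution can have among the remaining ones (Lemma~\ref{lem:halving}). After $O(\log\log k)$ rounds, the solution is so sparse in the remaining vertices that we can afford to describe that part of it in binary. The difficulty is to make a \emph{tournament} check such a description. For this we overlay distant parts of $T$, and let them share vertices in the short stretches where the solution changes the order. Some ingredients come from earlier work. Locating the vertices of an approximate solution in the transitive order of the others is also the starting point of~\cite{FLLSTZ19,BBTW23}. Kernelizing through a Boolean formula that stores a hashed solution is the idea of~\cite{SX26}. We also use the superimposed codes of Kautz and Singleton~\cite{KS64}, and our way of resolving collisions follows the multilevel hashing of Broder and Karlin~\cite{BK90}.

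Section~\ref{sec:prelim} contains definitions and auxiliary results. The compression and the kernel are given in Section~\ref{sec:kernels}, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

We write $u\to v$ if $uv$ is an arc. A \emph{triangle} is a directed cycle of length three. Given an ordering of the vertices, an arc $u\to v$ is \emph{backward} if $v$ precedes $u$, and \emph{forward} otherwise. Its \emph{span} consists of $u$, $v$ and the vertices between them. An acyclic tournament has a unique ordering without backward arcs, its \emph{transitive ordering}. Logarithms are in base $2$.

Let $Q$ induce an acyclic subtournament of $T$, with transitive ordering $q_1,\ldots,q_N$. For $g\in\{0,\ldots,N\}$, the \emph{gap} $g$ is the position in this ordering that has exactly $g$ vertices to its left.

\begin{definition}
For a vertex $w\notin Q$ and a gap $g$, the set of \emph{conflicts} of $w$ at $g$ is
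\[
C(w,g)=\{q_a : a\le g,\ w\to q_a\}\cup\{q_a : a>g,\ q_a\to w\}.
\]
We fix a gap $\pi(w)$ minimizing $|C(w,g)|$, call it the \emph{home} of $w$, and write $C(w)=C(w,\pi(w))$. We let
\[
J(w,g)=\{q_a : \min(g,\pi(w))<a\le\max(g,\pi(w))\}
\]
be the interval that $w$ crosses when it moves from its home to $g$.
\end{definition}

Note that $C(w,g)$ is the symmetric difference of $C(w)$ and $J(w,g)$. The next two lemmas say that a solution assigns a gap to each surviving vertex, and that it must pay for the distance between this gap and the home.

\begin{lemma}
\label{lem:gaps}
Let $S$ be a feedback vertex set of $T$. There are gaps $p(w)$, for $w\notin S\cup Q$, such that $C(w,p(w))\subseteq S$, and such that $w\to w'$ implies $p(w)\le p(w')$.
\end{lemma}
\begin{proof}
Let $p(w)$ be the largest $a$ with $q_a\notin S$ and $q_a\to w$, or $0$ if there is none. Both properties follow from the transitivity of $T-S$.
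\end{proof}

\begin{lemma}
\label{lem:dense}
Let $S\subseteq V$ and $Y\subseteq V\setminus Q$. Suppose that every $w\in Y$ has a gap $p(w)$ with $C(w,p(w))\subseteq S$. Let
\[
U=\bigcup_{w\in Y}J(w,p(w))\qquad\text{and}\qquad M=U\cup(S\cap Q).
\]
Then $|M|\le 4|S\cap Q|$. Moreover, $C(w)\setminus S\subseteq J(w,p(w))$, and hence $C(w)\subseteq M$, for every $w\in Y$.
\end{lemma}
\begin{proof}
Let $J=J(w,p(w))$. The sets $C(w)$ and $C(w,p(w))$ agree outside $J$, which gives the last statement. They also partition $J$. Since $|C(w)|\le|C(w,p(w))|$, at least half of $J$ lies in $C(w,p(w))$, and thus in $S$. Take a minimal family of these intervals that covers $U$. No vertex lies in three of them, so
\[
|U|\le\sum_J|J|\le 2\sum_J|J\cap S|\le 4|U\cap S|.
\]
Adding the vertices of $(S\cap Q)\setminus U$ gives the bound on $|M|$.
\end{proof}

We use some standard facts on Boolean circuits of fan-in two. The condition that a circuit with $g$ gates accepts can be written with $O(g)$ additional variables and $O(g)$ clauses of size at most three. The number of true variables among $g$ given ones can be computed with $O(g)$ gates. A list of $g$ words of $r$ bits can be sorted with $O(gr\log^2g)$ gates~\cite{Bat68}. We also need two explicit constructions.

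\begin{lemma}[\cite{KS64}]
\label{lem:code}
Given $N\ge0$ and $c\ge 1$, one can construct in polynomial time a family of $O(c^2\log^2(N+2))$ subsets of $\{0,\ldots,N\}$, called \emph{tests}, with the following property. For every index $a$ and every set $L$ of at most $c$ other indices, some test contains $a$ and is disjoint from $L$. Membership in a given test is decided by a circuit of size $(c\log(N+2))^{O(1)}$.
\end{lemma}
\begin{proof}
Let $d=\lceil\log(N+2)\rceil$ and let $p$ be a prime with $cd<p\le 2cd$. Let $f_a$ be the polynomial over $\mathbb F_p$ whose coefficients are the $d$ binary digits of $a$. The tests are the sets $\{a: f_a(\alpha)=\beta\}$ for $\alpha,\beta\in\mathbb F_p$. Two of the polynomials agree on fewer than $d$ points, so at some point $\alpha$ the value of $f_a$ differs from that of every $f_b$ with $b\in L$.
\end{proof}

\begin{lemma}
\label{lem:conc}
There is an integer $b\geq 1$ with the following property. Given an integer $t\ge2$ and a perfect square $\nu$, one can construct in polynomial time a bipartite graph with $\nu$ left vertices of degree at most $t^b$ and $\lceil\nu/t\rceil$ right vertices, in which every set of at most $\nu/(2t)$ left vertices is saturated by a matching.
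\end{lemma}
\begin{proof}
The Margulis--Gabber--Galil graph on $\nu$ vertices is $8$-regular, and its nontrivial eigenvalues are at most $5\sqrt2<8$ in absolute value~\cite[Section~8]{HLW06}. A suitable power of it has degree $t^{O(1)}$ and normalized nontrivial eigenvalues at most $\theta=1/(2t)$ in absolute value. By Tanner's bound~\cite{Tan84}, a set $F$ of vertices has at least $|F|/(\theta^2+|F|/\nu)$ neighbors in this power. This is at least $t|F|$ when $|F|\le\nu/(2t)$. Split the vertices into $\lceil\nu/t\rceil$ parts of size at most $t$, and join each vertex to the parts containing one of its neighbors. The lemma follows from Hall's theorem.
\end{proof}

\section{Kernels for \FVST}
\label{sec:kernels}

We first obtain the linear compression, which is the simpler of our two results, and then the kernel. Both begin with two standard rules.

\begin{polyrule}
\label{rule:sunflower}
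Let $\mathcal F$ be the family of vertex sets of the triangles of $T$. While $|\mathcal F|>6(k+1)^3$, find a sunflower with $k+2$ members in $\mathcal F$ and remove one of these members from $\mathcal F$. Then delete the vertices that lie in no member of $\mathcal F$.
\end{polyrule}

\begin{polyrule}
\label{rule:packing}
Compute a maximal family of vertex-disjoint triangles. If it has more than $k$ members, answer {\sc No}.
\end{polyrule}

The sunflower in Rule~\ref{rule:sunflower} exists and can be found in polynomial time, by the sunflower lemma~\cite[Section~2.6]{CFKLMPPS15}. A set of at most $k$ vertices meeting $k+1$ of its members meets their common intersection, so the rule preserves the answer. After both rules, $T$ has $n\le18(k+1)^3$ vertices, and the vertices of the disjoint triangles form a feedback vertex set $X$ with $|X|\le3k$. Instances with $k\ge n$ or $k\le 3$ are solved directly, so we assume that $3<k<n$.

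The following lemma is where we use the minimality of a solution.

\begin{lemma}
\label{lem:halving}
Given $Q\subseteq V\setminus X$, one can find in polynomial time a set $Z\subseteq Q$ with $|Z|\le24|X|$ such that every minimum feedback vertex set $S$ of $T$ satisfies
\[
|S\cap(Q\setminus Z)|\le\tfrac12|S\cap Q|.
\]
\end{lemma}
\begin{proof}
Homes and conflicts are taken with respect to $Q$. The vertices $x\in X$ take turns picking vertices of $Q$ that have not been picked before. In its turn, $x$ picks eight vertices of $C(x)$, then the eight available vertices nearest to $\pi(x)$ on its left, and then the eight nearest on its right. Whenever fewer than eight are available, it picks them all. Let $Z$ be the set of picked vertices.

Let $S$ be a minimum feedback vertex set. Apply Lemma~\ref{lem:gaps} to the acyclic set $P=V\setminus X$, and insert each $x\in X\setminus S$ into the transitive ordering of $P$ at the gap given by the lemma. Vertices in the same gap are ordered as in the transitive ordering of $T-S$. In the resulting ordering of $P\cup(X\setminus S)$, every backward arc joins a vertex of $X\setminus S$ to a vertex of $S\cap P$. Let $p(x)$ be the number of vertices of $Q$ preceding $x$. Then $C(x,p(x))$ is the set of vertices of $Q$ joined to $x$ by a backward arc, and it is contained in $S$. Lemma~\ref{lem:dense} gives a set $M$ of size at most $4|S\cap Q|$ that contains $C(x)$ and $J(x,p(x))$ for every $x\in X\setminus S$.

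Let $D=S\cap(Q\setminus Z)$, and let $Y$ be the set of all $x\in X\setminus S$ such that $C(x,p(x))$ meets $D$. Deleting $(S\setminus D)\cup Y$ leaves no backward arc, so this set is a feedback vertex set. Since $S$ is minimum, $|D|\le|Y|$.

Consider $x\in Y$ and $v\in C(x,p(x))\cap D$. The vertex $v$ was never picked, and it lies in $C(x)$ or in $J(x,p(x))$. In the first case, $x$ picked eight vertices of $C(x)$. In the second case, $x$ picked eight vertices between $\pi(x)$ and $v$, and these belong to $J(x,p(x))$. So every $x\in Y$ picked at least eight vertices of $M$. No vertex is picked twice, and therefore
\[
8|D|\le8|Y|\le|M|\le4|S\cap Q|. \qedhere
\]
\end{proof}

Let $Q_0=V\setminus X$. For $i\ge1$, let $Z_i$ be the set obtained by applying Lemma~\ref{lem:halving} to $Q_{i-1}$, and let $Q_i=Q_{i-1}\setminus Z_i$. If $(T,k)$ is a {\sc Yes}-instance, then every minimum feedback vertex set $S$ satisfies
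\begin{equation}
\label{eq:decay}
|S\cap Q_i|\le k/2^i,\qquad\text{while}\qquad|Z_i|\le72k.
\end{equation}

\subsection{A linear compression for \FVST}

By~\eqref{eq:decay}, the sets $Z_i$ contain fewer and fewer vertices of a solution. We describe these vertices with a geometrically decreasing number of variables.

\begin{theorem}
\label{thm:linear}
There is a deterministic polynomial time algorithm that transforms an instance $(T,k)$ of \FVST into an equivalent instance of {\sc $5$-SAT} with $O(k)$ variables, and into an equivalent instance of {\sc $5$-Hitting Set} with $O(k)$ elements.
\end{theorem}
\begin{proof}
Let $h=\lfloor\log k\rfloor+1$ and let $b$ be the constant of Lemma~\ref{lem:conc}. We construct a formula whose assignments describe subsets $S$ of $V\setminus Q_h$. Each vertex of $X$, and each vertex of $Z_i$ with $i\le\min(h,b+1)$, gets its own variable, which is true if the vertex is in $S$. This takes $O(k)$ variables.

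Now let $b+2\le i\le h$. Set $t=\lfloor2^{i/(b+2)}\rfloor\ge2$, so that $t^{b+2}\le2^i\le2k$. Let $\nu$ be the least perfect square that is at least $72k/t^{b+1}$. Then $\nu\ge t$ and $\nu=O(k/t^{b+1})$. Divide $Z_i$ into $\nu$ groups of at most $t^{b+1}$ vertices, and number the vertices of each group. Identify the groups with the left vertices of the graph of Lemma~\ref{lem:conc}, and call its right vertices \emph{stores}.

Each store has $t^{b+1}$ variables, its \emph{bits}. Each group has one variable saying that it is \emph{idle}, and one variable for each adjacent store saying that it \emph{uses} that store. We require that exactly one variable of each group is true, and that no two groups use the same store. The $r$th vertex of a group is in $S$ if the group uses a store whose $r$th bit is true. Including the auxiliary variables, this takes $O(\nu t^b+\lceil\nu/t\rceil t^{b+1})=O(k/t)$ variables. The sum over all $i$ is $O(k)$.

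For every vertex $v$, the statement $v\notin S$ is now a disjunction of terms, each a conjunction of at most two literals. For $v\in X$ it is a single literal, and for $v\in Q_h$ it is the empty conjunction. For every triangle, and every choice of one term for each of its vertices, we add the clause saying that the three terms are not all true. Every triangle meets $X$, so the clause has at most five literals. Finally, a circuit of size $O(k)$ checks that at most $k$ of the vertex variables and bits are true.

A satisfying assignment describes a set that meets all triangles and has size at most $k$. Conversely, let $(T,k)$ be a {\sc Yes}-instance and let $S$ be a minimum feedback vertex set. By~\eqref{eq:decay}, $S$ is disjoint from $Q_h$, and it meets at most
\[
k/2^{i-1}\le36k/t^{b+2}\le\nu/(2t)
\]
groups of $Z_i$. These groups can be matched to distinct stores. Making the other groups idle, and setting exactly the bits that correspond to vertices of $S$, satisfies the formula.

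To pass to {\sc $5$-Hitting Set}, take the literals as elements. The sets are the clauses and the pairs of complementary literals, and the budget is the number of variables.
\end{proof}

\subsection{An almost linear kernel for \FVST}

A tournament on $O(k)$ vertices is described by $O(k^2)$ bits, so we cannot expect it to express arbitrary clauses of size five on $k$ variables. We first identify a kind of formula that it can express.

\subsubsection{Acyclic formulas}

\begin{definition}
An \emph{acyclic formula} is a pair $(H,\Phi)$, where $H$ is a tournament whose vertices are Boolean variables and $\Phi$ is a set of clauses of size at most two on these variables. An assignment \emph{satisfies} $(H,\Phi)$ if it satisfies $\Phi$ and the true variables induce an acyclic subtournament of $H$.
\end{definition}

\begin{lemma}
\label{lem:back}
An acyclic formula with $\nu$ variables can be transformed in polynomial time into a tournament on $10\nu+3$ vertices that has a feedback vertex set of size at most $2\nu$ if and only if the formula is satisfiable.
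\end{lemma}
\begin{proof}
For each literal $y$ create two vertices $y'$ and $y''$. Arrange them in four \emph{zones} of $\nu$ vertices, according to the sign of the literal and the number of primes. The zone of the vertices $y'$ with $y$ positive induces a copy of $H$, and the other zones are acyclic. Place the zones in a row, with an acyclic \emph{separator} of $2\nu+1$ new vertices between any two consecutive zones. Orient all arcs between these seven parts from left to right. Then reverse the arcs on the following pairs, each of which joins two different zones:
\begin{itemize}
\item for every variable $y$, the four pairs between $\{y',y''\}$ and $\{\bar y',\bar y''\}$;
\item for every clause $y\vee z$, the pair $\{\bar y',\bar z''\}$, where a unit clause is read as $y\vee y$.
\end{itemize}
Given a satisfying assignment, delete the $2\nu$ vertices of the false literals. No reversed arc survives and every part becomes acyclic, so this is a feedback vertex set.

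Conversely, a feedback vertex set of size at most $2\nu$ misses a vertex of each separator, so it contains an end of every reversed arc. Hence it contains $\{y',y''\}$ or $\{\bar y',\bar y''\}$ for every variable $y$, and by counting it contains nothing else. Declare the surviving literals true. The reversed arcs of the second kind show that $\Phi$ is satisfied, and the true variables induce an acyclic subtournament of $H$.
\end{proof}

We specify $H$ as a sequence of disjoint tournaments, with all arcs between them oriented from earlier to later ones. Acyclicity is then a separate condition on each of them. A variable that is not assigned to any of these tournaments forms one by itself.

A clause $y_1\vee y_2\vee y_3$ can be expressed by a triangle on three new variables $u_1,u_2,u_3$ together with the clauses $y_i\vee u_i$. Consequently, a condition checked by a circuit with $g$ gates costs $O(g)$ variables, \emph{whereas clauses of size two cost nothing}.

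\subsubsection{Regions and foldings}

Fix a feedback vertex set $W$ of $T$ and an integer $s$ with $1\le s\le n$. Let $Q=V\setminus W$, with transitive ordering $q_1,\ldots,q_N$. Homes and conflicts now refer to this set $Q$. We are interested in solutions with at most $s$ vertices in $Q$.

For convenience, add to $T$ a vertex $q_0$ that dominates all others. This creates no triangle. For an \emph{index} $a\in\{0,\ldots,N\}$, the \emph{block} $a$ consists of $q_a$ and the vertices of $W$ with home $a$. The index $a$ is \emph{occupied} if its block meets $W$. Let $\sigma$ be an ordering of the vertices that lists the blocks in increasing order and starts each block $a$ with $q_a$. Backward arcs of $T$ refer to $\sigma$ from now on. Every backward arc has an end in $W$, and the arc between $w\in W$ and $q_a$ is backward if and only if $q_a\in C(w)$.

\begin{lemma}
\label{lem:regions}
Let $S$ be a feedback vertex set with $|S\cap Q|\le s$. There are a set $M$ of at most $4s$ indices and a family of disjoint intervals of indices, called \emph{regions}, of total size at most $8s$, such that the following hold.
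\begin{enumerate}[(i)]
\item If $w\in W\setminus S$ and $q_a\in C(w)$, then $a\in M$.
\item The ends of every backward arc of $T-S$ are two vertices of $W$ in the same block, or lie in blocks of the same region.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the gaps $p(w)$ of Lemma~\ref{lem:gaps} and the sets $U$ and $M$ of Lemma~\ref{lem:dense}, identifying $M$ with its set of indices. This gives (i). Link the indices $a-1$ and $a$ whenever $q_a\in U$. The regions are the maximal linked intervals with at least two indices. Their total size is at most $2|U|\le8s$.

Consider a backward arc of $T-S$. If it joins $w\in W$ to $q_a$, then $q_a\in C(w)\setminus S\subseteq J(w,p(w))$, so $a$ and $\pi(w)$ lie in the same region. Otherwise it is an arc $w'\to w$ within $W$, and we may assume that $\pi(w)<\pi(w')$. We have $p(w')\le p(w)$. Let $\pi(w)<a\le\pi(w')$. If $a\le p(w)$ then $q_a\in J(w,p(w))$, and otherwise $q_a\in J(w',p(w'))$. So $\pi(w)$ and $\pi(w')$ lie in the same region.
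\end{proof}

The regions are short in total, but we do not know where they are. We therefore map all indices to $O(s)$ places, in such a way that the regions are unlikely to collide. Let $m$ be the power of two with $2^{15}s\le m<2^{16}s$.

\begin{definition}
A \emph{folding} is chosen as follows. Pick $r\in\{0,\ldots,m-1\}$ uniformly at random. The \emph{folds} are the intervals of indices $a$ on which $\lfloor(a+r)/m\rfloor$ is constant. For each fold $F$, pick an \emph{offset} $o_F\in\{0,\ldots,m-1\}$ uniformly and independently. For $a\in F$, set
\[
\varphi(a)=\bigl((a+r)\bmod m\bigr)+o_F\ \in\{0,\ldots,2m-1\}.
\]
\end{definition}

Thus $\varphi$ is a translation on each fold. Let $\lambda$ be the least integer with $12\cdot(3/2)^\lambda>\log m$, and let $c$ be the least integer with $c!\ge16m(\lambda+1)$. We have $\lambda=O(\log\log n)$ and $c=O(\log n)$. We draw independent foldings $\varphi_0,\ldots,\varphi_\lambda$. A fold of $\varphi_\ell$ is called an \emph{$\ell$-fold}.

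\begin{lemma}
\label{lem:folding}
Fix a set $M$ and regions as in Lemma~\ref{lem:regions}. With probability at least $3/4$, both of the following hold.
\begin{enumerate}[(i)]
\item No folding maps more than $c$ indices of $M$ to the same value.
\item Each region can be assigned a number $\ell\in\{1,\ldots,\lambda\}$ so that it lies within one $\ell$-fold, and regions with the same number $\ell$ have disjoint images under $\varphi_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a folding's value of $r$. Indices in the same fold have different images, and the offsets are independent. So $c$ given indices are all mapped to a given value with probability at most $m^{-c}$. As $|M|\le m$, statement (i) fails with probability at most $2m(\lambda+1)/c!\le1/8$.

For (ii) we proceed in rounds $\ell=1,\ldots,\lambda$. Let $L_\ell$ be the total size of the regions that are unassigned after round $\ell$. In round $\ell$, an unassigned region $I$ is \emph{cut} if it does not lie within one $\ell$-fold. It \emph{fails} if it is cut, or if its image meets the image of another unassigned region $I'$ that is not cut and has $|I'|\ge|I|$. The regions that do not fail have disjoint images, and we assign $\ell$ to them.

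Condition on the earlier rounds. The region $I$ is cut with probability at most $|I|/m\le L_{\ell-1}/m$. Now fix $r$, and let $I$ and $I'$ be uncut with $|I'|\ge|I|$. If they lie in the same fold, their images are disjoint. Otherwise their images meet with probability at most $2|I'|/m$. Hence $I$ fails with probability at most $3L_{\ell-1}/m$, and the expectation of $L_\ell$ is at most $3L_{\ell-1}^2/m$.

Put $\beta_\ell=2^{-12(3/2)^\ell}$. We have $L_0\le8s\le\beta_0m$. If $L_{\ell-1}\le\beta_{\ell-1}m$, then by Markov's inequality $L_\ell>\beta_\ell m$ has probability at most
\[
3\beta_{\ell-1}^2/\beta_\ell=3\sqrt{\beta_{\ell-1}}\le3\cdot2^{-6-3(\ell-1)}.
\]
These bounds sum to less than $1/8$. So with probability at least $7/8$ we have $L_\lambda\le\beta_\lambda m<1$, which means that every region is assigned.
\end{proof}

\subsubsection{The formula}

We now construct an acyclic formula from the foldings and from the tests of Lemma~\ref{lem:code} for $N$ and $c$. Its tournament contains subtournaments $H_0,\ldots,H_\lambda$, called \emph{lines}. Line $\ell\ge1$ will check the regions that are assigned the number $\ell$, and line $0$ will check the blocks outside all regions. A \emph{cell} is a pair $(\ell,i)$ with $0\le\ell\le\lambda$ and $0\le i<2m$.

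\paragraph{The lines.}
The line $H_0$ is a copy of $T[W]$, in which $w^0$ denotes the copy of $w$. For $\ell\ge1$, the vertices of $H_\ell$ are listed cell by cell, for increasing $i$. The cell $(\ell,i)$ contains, in this order,
\begin{itemize}
\item a \emph{wall} $z_{\ell,i}$,
\item a \emph{slot} $u_{\ell,i,t}$ for every test $t$,
\item a \emph{copy} $w^\ell$ of every $w\in W$ with $\varphi_\ell(\pi(w))=i$, ordered by $\sigma$.
\end{itemize}
All arcs of $H_\ell$ are forward in this list, with two exceptions.
\begin{itemize}
\item If $v,w\in W$ are joined by a backward arc of $T$, and $\pi(v)$ and $\pi(w)$ lie in the same $\ell$-fold, then the arc between $v^\ell$ and $w^\ell$ is backward.
\item If $q_a\in C(w)$, and $a$ and $\pi(w)$ lie in the same $\ell$-fold, then the arc between $w^\ell$ and $u_{\ell,\varphi_\ell(a),t}$ is backward for every test $t$ containing $a$.
\end{itemize}
We say that $w^\ell$ \emph{represents} $w$ in line $\ell$, and that $u_{\ell,\varphi_\ell(a),t}$ \emph{represents} $q_a$ if $a\in t$. Since $\varphi_\ell$ is a translation on each fold, we have the following property for $\ell\ge1$.
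\begin{quote}
$(\ast)$ If the blocks of two distinct vertices of $T$ lie in the same $\ell$-fold, then any representatives of them in line $\ell$ appear in the order given by $\sigma$, and are joined by an arc with the same direction as in $T$.
\end{quote}

\paragraph{The other variables.}
Each $w\in W$ has a variable $\kappa_w$, which says that $w$ is kept. Each occupied index $a$ has variables $y_{a,0},\ldots,y_{a,\lambda}$. Each cell $(\ell,i)$ has a \emph{mark} $\mu_{\ell,i,t}$ for every test $t$.

A \emph{register} is a tuple of $O(\log n)$ variables that holds a value in binary. Each cell has three registers $\own$, $\lo$ and $\hi$, and $c$ \emph{list registers}. In addition there are $s$ \emph{deletion registers}. The registers $\lo$ and $\hi$ hold integers between $-1$ and $N+1$. Every other register holds an index or the symbol $\bot$. Small circuits exclude all other bit patterns. An index \emph{owns} a cell if the register $\own$ of the cell holds it, and it is \emph{listed} at a cell if one of the list registers of the cell holds it.

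\paragraph{The constraints.}
\begin{enumerate}[(C1)]
\item For every occupied $a$, exactly one variable $y_{a,\ell}$ is true, and we call this $\ell$ the \emph{label} of $a$. The copy $w^\ell$ is true if and only if $\kappa_w$ and $y_{\pi(w),\ell}$ are true.

\item Let $v,w\in W$ be joined by a backward arc. The copies $v^\ell$ and $w^{\ell'}$ are not both true, unless $\ell=\ell'=0$ and $\pi(v)=\pi(w)$, or $\ell=\ell'\ge1$ and $\pi(v),\pi(w)$ lie in the same $\ell$-fold.

\item Let $q_a\in C(w)$ and $0\le\ell\le\lambda$. Put $\ell^*=\ell$ if $a$ and $\pi(w)$ lie in the same $\ell$-fold, and $\ell^*=0$ otherwise. If $w^\ell$ is true, then so is the mark $\mu_{\ell^*,\varphi_{\ell^*}(a),t}$ for every test $t$ containing $a$. In this case we say that $w^\ell$ \emph{reports} $a$ at the cell $(\ell^*,\varphi_{\ell^*}(a))$.

\item If $\mu_{\ell,i,t}$ is true, then $t$ contains an index listed at $(\ell,i)$.

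\item The cells $(0,i)$ have no owner. Every cell with an owner satisfies $\lo<\own<\hi$. The wall $z_{\ell,i}$ is true unless $i\ge1$, the cells $(\ell,i-1)$ and $(\ell,i)$ are owned by $a-1$ and $a$ for some $a$, and these two cells have the same $\lo$ and the same $\hi$. In that case the wall may take either value.

\item Let $a$ be occupied with label $\ell\ge1$. Then $a$ owns $(\ell,\varphi_\ell(a))$. If the next occupied index $a^+$ exists and has a different label, then this cell has $\hi=a^+$. If the previous occupied index $a^-$ exists and has a different label, then this cell has $\lo=a^-$.

\item No index owns two cells.

\item An index $a$ is held by a deletion register whenever it is listed at a cell that it does not own, and whenever it owns a cell $(\ell,i)$ in which no slot $u_{\ell,i,t}$ with $a\in t$ is true.

\item The number of false variables $\kappa_w$, plus the number of deletion registers that do not hold $\bot$, is at most $k$.
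\end{enumerate}

\begin{lemma}
\label{lem:size}
There is an absolute constant $\gamma$ such that these constraints can be written, in polynomial time, as an acyclic formula with $O\bigl((|W|+s\log^\gamma n)\log\log n\bigr)$ variables.
\end{lemma}
\begin{proof}
There are $O(\lambda s)$ cells and $\log^{O(1)}n$ tests. So the lines and the other variables number $O(\lambda|W|)+\lambda s\log^{O(1)}n$ in total. Constraint (C1) needs $O(\lambda|W|)$ gates, and (C2) and (C3) consist of clauses of size two. For (C6) we compute the conjunctions $y_{a,\ell}\wedge\neg y_{a^+,\ell}$ and $y_{a,\ell}\wedge\neg y_{a^-,\ell}$ with $O(\lambda|W|)$ gates. Each of its requirements then says that one variable forces a fixed register to hold a fixed value. This is a set of clauses of size two, one for each bit. Constraints (C4) and (C5) need $\log^{O(1)}n$ gates per cell.

For (C7) we sort the registers $\own$ and compare neighbors. For (C8), each cell computes the at most $c+1$ indices that it requires to be deleted. We sort these requests together with the deletion registers, putting deletion registers first among equal values. We then check that each request directly follows an entry of the same value. Both checks need $\lambda s\log^{O(1)}n$ gates. Finally, (C9) needs $O(|W|+s\log n)$ gates.
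\end{proof}

\begin{lemma}
\label{lem:sound}
For every choice of the foldings, if the formula is satisfiable, then $T$ has a feedback vertex set of size at most $k$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Let $S$ consist of the vertices $w\in W$ with $\kappa_w$ false and the vertices $q_a$ with $a$ in a deletion register. By (C9) we have $|S|\le k$. We show that $T-S$ has no triangle.

A vertex $w\in W\setminus S$ is \emph{present} in line $\ell$ if $\pi(w)$ has label $\ell$. A vertex $q_a\notin S$ is \emph{present} in line $\ell$ if $a$ owns $(\ell,\varphi_\ell(a))$. By (C1) and (C7), a vertex is present in at most one line. By (C1) and (C8), it has a true representative in that line.

\medskip
\emph{Claim.} For every backward arc $e$ of $T-S$ there is a line $\ell$ in which all vertices of $T-S$ in the span of $e$ are present. If $\ell\ge1$, then their blocks lie in one $\ell$-fold.

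\begin{proof}
Let $w\in W$ be an end of $e$, and let $\ell$ be the label of $\pi(w)$. Suppose first that the other end is a vertex $v\in W$. By (C2), $v$ is present in line $\ell$ too. If $\ell=0$, then $v$ and $w$ lie in the same block. The span of $e$ then consists of vertices of $W$ from this block, and we are done. If $\ell\ge1$, then $\pi(v)$ and $\pi(w)$ lie in the same $\ell$-fold.

Suppose now that the other end is $q_a$. The copy $w^\ell$ reports $a$ at the cell $(\ell^*,\varphi_{\ell^*}(a))$. By (C3) and (C4), every test containing $a$ contains an index listed at that cell. At most $c$ indices are listed there, so $a$ is one of them by Lemma~\ref{lem:code}. Since $q_a\notin S$, constraint (C8) shows that $a$ owns the cell. By (C5) we have $\ell^*\ne0$. Therefore $\ell^*=\ell\ge1$, the indices $a$ and $\pi(w)$ lie in the same $\ell$-fold, and $q_a$ is present in line $\ell$.

We may thus assume that $\ell\ge1$, that both ends of $e$ are present in line $\ell$, and that they lie in blocks $a_1\le a_2$ of the same $\ell$-fold. By $(\ast)$, their true representatives are joined by a backward arc of $H_\ell$. Every wall $z_{\ell,i}$ with $\varphi_\ell(a_1)<i\le\varphi_\ell(a_2)$ lies between them and forms a triangle with them. So all these walls are false. The cell $(\ell,\varphi_\ell(\pi(w)))$ is owned by $\pi(w)$, by (C6). Starting from this cell and using (C5), we see that every $d\in[a_1,a_2]$ owns $(\ell,\varphi_\ell(d))$, and that all these cells have the same $\lo$ and the same $\hi$. In particular, the vertices $q_d\notin S$ with $d\in[a_1,a_2]$ are present in line $\ell$.

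It remains to show that every occupied index in $[a_1,a_2]$ has label $\ell$. One of them, $\pi(w)$, does. If another does not, then $[a_1,a_2]$ contains two consecutive occupied indices $d<d^+$ of which exactly one has label $\ell$. By symmetry, suppose that it is $d$. By (C6), the common value of $\hi$ is $d^+$. But $d^+$ owns one of these cells, contradicting $\own<\hi$.
\end{proof}

Suppose that $v_1,v_2,v_3$, in the order $\sigma$, form a triangle of $T-S$. Either $v_3\to v_1$ is a backward arc, or both $v_2\to v_1$ and $v_3\to v_2$ are. In the first case, we apply the claim to that arc. In the second case, we apply it to both arcs, and recall that $v_2$ is present in only one line. In both cases the three vertices are present in the same line $\ell$, and if $\ell\ge1$, their blocks lie in one $\ell$-fold. By $(\ast)$, or by the definition of $H_0$, their true representatives form a triangle of $H_\ell$. This is a contradiction.
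\end{proof}

\begin{lemma}
\label{lem:complete}
If $T$ has a feedback vertex set $S$ with $|S|\le k$ and $|S\cap Q|\le s$, then the formula is satisfiable with probability at least $3/4$.
\end{lemma}
\begin{proof}
Take $M$ and the regions from Lemma~\ref{lem:regions}. They do not depend on the foldings. We assume that both conclusions of Lemma~\ref{lem:folding} hold, and define an assignment.

Let $\kappa_w$ be true if and only if $w\notin S$. Put the indices of $S\cap Q$ in the deletion registers. Registers to which we give no value hold $\bot$, or $0$ in the case of $\lo$ and $\hi$. An occupied index in a region gets the number assigned to the region as its label, and every other occupied index gets the label $0$. The copies are set according to (C1). Constraint (C9) holds, and (C2) follows from Lemma~\ref{lem:regions}(ii).

Let $I$ be a region with number $\ell$. We let every $a\in I$ own $(\ell,\varphi_\ell(a))$, and call these cells the \emph{cells of $I$}. Different regions have disjoint sets of cells. In all cells of $I$, let $\lo$ be the largest occupied index below $I$, or $-1$ if there is none. Let $\hi$ be the smallest occupied index above $I$, or $N+1$ if there is none. Make the walls false in all cells of $I$ except the first. All other walls are true. Then (C5), (C6) and (C7) hold.

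At each cell, list exactly the indices reported there by true copies. These indices belong to $M$ and have the same image under the folding of that line, so there are at most $c$ of them. Let a mark be true if and only if its test contains an index listed at its cell. Then (C3) and (C4) hold.

For each cell $(\ell,i)$ with an owner $a$ such that $q_a\notin S$, use Lemma~\ref{lem:code} to choose a test $t$ that contains $a$ and no other index listed at the cell. Make $u_{\ell,i,t}$ true. All other slots are false. This gives the second requirement of (C8). For the first, suppose that $w^\ell$ reports $a$ and that $q_a\notin S$. Then $w$ and $q_a$ are joined by a backward arc of $T-S$, so $\pi(w)$ and $a$ lie in the same region. This region has number $\ell$ and lies within one $\ell$-fold. Hence $a$ is reported at $(\ell,\varphi_\ell(a))$, which it owns.

It remains to check that the true vertices of each line induce an acyclic tournament. For $H_0$, they induce a copy of a subtournament of $T-S$. Let $\ell\ge1$, and consider a backward arc of $H_\ell$ between true vertices. If both ends are copies, the arc comes from a backward arc of $T-S$. Otherwise it joins a copy $w^\ell$ and a slot $u_{\ell,i,t}$. Then there is an index $a\in t$ in the $\ell$-fold of $\pi(w)$ with $\varphi_\ell(a)=i$ and $q_a\in C(w)$. This index is reported, and so listed, at $(\ell,i)$. By the choice of $t$, it is the owner of the cell, and $q_a\notin S$. So this arc also comes from a backward arc of $T-S$.

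By Lemma~\ref{lem:regions}(ii), and because blocks with label $\ell\geq1$ lie in regions, both ends of each such arc lie in the cells of a single region. The cells of a region are consecutive, so any cycle on true vertices of $H_\ell$ stays within the cells of one region $I$. The true vertices in these cells are the wall of the first cell, which dominates all the others, and one representative for each vertex of $T-S$ in the blocks of $I$. By $(\ast)$ they induce an acyclic tournament.
\end{proof}

We can now put the pieces together.

\begin{theorem}
\label{thm:kernel}
There is a randomized polynomial time algorithm that transforms an instance $(T,k)$ of \FVST into an instance $(T',k')$ of \FVST in which $T'$ has $O(k(\log\log k)^2)$ vertices and $k'\le|V(T')|$. If $(T,k)$ is a {\sc No}-instance, then so is $(T',k')$. If $(T,k)$ is a {\sc Yes}-instance, then so is $(T',k')$ with probability at least $3/4$.
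\end{theorem}
\begin{proof}
Apply Rules~\ref{rule:sunflower} and~\ref{rule:packing}, so that $k<n=O(k^3)$. With the constant $\gamma$ of Lemma~\ref{lem:size}, let
\[
j=\lceil\gamma\log\log n\rceil,\qquad W=X\cup Z_1\cup\cdots\cup Z_j,\qquad s=\lceil k/2^j\rceil.
\]
Then $Q=V\setminus W=Q_j$. We have $|W|=O(k\log\log k)$ and $s\log^\gamma n\le k+\log^\gamma n=O(k)$. By Lemma~\ref{lem:size}, the acyclic formula for $W$ and $s$ has $O(k(\log\log k)^2)$ variables. We output the instance that Lemma~\ref{lem:back} produces from it.

If the output is a {\sc Yes}-instance, then the formula is satisfiable, and $(T,k)$ is a {\sc Yes}-instance by Lemma~\ref{lem:sound}. Conversely, if $(T,k)$ is a {\sc Yes}-instance, then by~\eqref{eq:decay} a minimum feedback vertex set has at most $s$ vertices in $Q$. By Lemma~\ref{lem:complete}, the output is a {\sc Yes}-instance with probability at least $3/4$.
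\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that \FVST has a randomized kernel with $O(k(\log\log k)^2)$ vertices, and a deterministic compression to {\sc $5$-Hitting Set} with $O(k)$ elements. The existence of a kernel with $O(k)$ vertices is still open.

Our two factors $\log\log k$ have different sources. The first is the number of halving rounds needed before the solution is sparse enough to be written in binary. The second is the number of foldings needed to separate regions of very different lengths. Theorem~\ref{thm:linear} avoids both, but it uses clauses that we do not know how to express in a tournament. Can either factor be removed, and can the kernel be derandomized? It would also be interesting to obtain similar bounds for packing vertex-disjoint triangles in tournaments, for which the kernel of~\cite{BBTW23} has $k\cdot2^{O(\sqrt{\log k})}$ vertices.

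\end{document}
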